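\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vp}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the Calder\'on formula for a kinked crack and the disagreement of the classical kinking criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A crack in a plane isotropic elastic medium changes direction when it is loaded in mixed mode. The new direction is usually predicted by the principle of local symmetry, by the maximum energy release rate, or by the maximum hoop stress. The first two predictions differ by less than two degrees. That they never coincide was known from series expansions for small kink angles, and otherwise rested on numerical evidence. We prove that the three criteria select pairwise different angles under every mixed-mode load. We also prove that, for an open crack, local symmetry selects exactly one opening branch, whose angle is strictly monotone in the mode mixity. At this angle a slightly smaller kink always releases more energy. The proof starts from a Mellin symbol, which also describes the Calder\'on product of the hyper-singular operator of the branch with the single-layer operator of a straight ray. We express its Wiener--Hopf factors through moments of one positive function. An identity between these moments isolates the cancellation which makes the criteria so close, and the remaining terms are bounded by elementary inequalities.
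\end{abstract}

\section{Introduction}
\label{sec:1}

Predicting the direction in which a crack grows is a basic problem of fracture mechanics. In two dimensions the load at the tip is described by the stress intensity factors $K=(K_I,K_{II})^\top$. If a short branch is added at an angle $\vp$, the factors at its tip tend to $F(\vp)K$ as the branch shrinks, where the matrix $F$ depends neither on the body nor on the load~\cite{L89}. Three rules for choosing $\vp$ have been in use for half a century. The first maximizes the hoop stress before kinking~\cite{ES63}, the second maximizes the energy release rate~\cite{HPU74}, and the third, the principle of local symmetry~\cite{GS74}, requires the new tip to be in pure opening mode.

Whether the last two rules are the same was debated for a long time. They agree in the perturbation theory of Cotterell and Rice~\cite{CR80}, and in pure shear the computed angles are about $76^\circ$ and $77^\circ$. Khrapkov~\cite{K71} reduced the kinked crack problem to quadratures, which were evaluated numerically in~\cite{BC75}. Amestoy and Leblond~\cite{AL92} expanded $F$ in powers of $\vp$ and found that the two rules separate at fifth order. This decides the question for sufficiently small angles, and their computations indicate the same answer for the other ones. The disagreement at \emph{every} nonzero angle is the unproved ingredient in the argument of Chambolle, Francfort and Marigo~\cite{CFM09} that kinking is incompatible with propagation that is continuous in time. Energy release rates and stress intensity factors for more general crack extensions are studied in~\cite{CFM10} and, by a monotonicity formula, in~\cite{LLN26}. We know of no proof, for general loads, that the criteria disagree, or that local symmetry determines a unique angle.

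Both statements are proved in Theorem~\ref{main}. Whenever $K_{II}\ne0$, no angle in $(-\pi,\pi)$ that satisfies local symmetry maximizes the energy release rate, and neither does the angle of maximum hoop stress. If also $K_I\ge0$, there is exactly one locally symmetric opening branch. Its angle exceeds that of maximum hoop stress, and the energy release rate has a local maximum strictly between the two.

Our formulation resembles the open-arc Calder\'on formulas of Lintner and Bruno~\cite{LB15} and of Xu and Yin~\cite{XY21}. There the edge singularity is absorbed into explicitly invertible operators on a straight arc, and the geometry enters the Calder\'on product as a perturbation of lower order. For a kink the perturbation is an exponentially decaying Mellin multiplier, generated by one matrix whose square is scalar. It can therefore be factorized by Khrapkov's method, and the resulting formula for $F$ is a form of his solution. The new steps are the representation of the factors by positive moments, the identity in Lemma~\ref{derivatives}, and the inequalities derived from them. All numerical constants below come from evaluating elementary expressions; no numerical quadrature is used.

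Section~\ref{sec:2} defines $F$ and the three criteria. Section~\ref{sec:3} derives the Calder\'on relation and computes $F$ and $F'F^{-1}$. The criteria are compared in Section~\ref{sec:4}, first for moderate angles, then for large angles, and then for general loads. Section~\ref{sec:5} concludes, and the Appendix contains the estimates of the moments.

\section{Preliminaries}
\label{sec:2}

Consider a homogeneous isotropic medium with Lam\'e parameters $\mu>0$, $\lambda+\mu>0$. Let $\Gamma_0=(-\infty,0]\times\{0\}$, and let $\Gamma_\vp$ be the segment from the origin to $(\cos\vp,\sin\vp)$, where $|\vp|<\pi$. Throughout,
\[
s=\sin\vp,\quad c=\cos\vp,\quad \tau=\tan\frac\vp2,\quad z=\sin^2\frac\vp2,
\]
so that $c=1-2z$, $s\tau=2z$ and $\tau^2=z/(1-z)$. A prime on a function of $\vp$ denotes its derivative.

Let $u_K$ be the traction-free solution of the static Lam\'e system in $\R^2\setminus\Gamma_0$ which is homogeneous of degree $1/2$ and has stress intensity factors $K\in\R^2$. Its hoop and shear stresses on the ray of angle $\vp$ form the vector $(2\pi r)^{-1/2}F_0(\vp)K$, where (see~\cite{CR80})
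\begin{equation}\label{F0}
F_0(\vp)=\cos^3\frac\vp2\begin{pmatrix}1&-3\tau\\ \tau&1-2\tau^2\end{pmatrix}.
\end{equation}
The kinked crack problem asks for a solution $u_K+u$ in $\R^2\setminus(\Gamma_0\cup\Gamma_\vp)$ with traction-free faces and $\nabla u\in L^2$. By Korn's inequality, $u$ exists and is unique up to a constant.

We use the standard description of its singularities~\cite{G92,KMR}. The gradient of $u$ is $O(r^{-1/2})$ at the origin, $O(r^{-3/2})$ at infinity, and $O(d^{-1/2})$ at distance $d$ from the new tip. Ahead of that tip, the normal and shear stresses equal $(2\pi d)^{-1/2}K^*+O(1)$. This defines $K^*=(K_I^*,K_{II}^*)^\top=F(\vp)K$. Reflection in the line of $\Gamma_0$ gives
\begin{equation}\label{mirror}
F(-\vp)=\Sigma F(\vp)\Sigma,\qquad \Sigma={\rm diag}(1,-1),
\end{equation}
and $F(0)=I$. Up to a positive material constant, the energy release rate in the direction $\vp$ is (see~\cite{IT82,AL92})
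\[
G(\vp)=|F(\vp)K|^2 .
\]

\begin{definition}
The energy criterion selects the maximizers of $G$ on $(-\pi,\pi)$. Local symmetry selects the angles $\vp_L$ with $K_{II}^*=0<K_I^*$. The hoop stress criterion selects the angle $\vp_H$ with $(F_0K)_2=0<(F_0K)_1$.
\end{definition}

If $K_I\ge0>K_{II}$, then $\tan(\vp_H/2)$ is the positive root of $\tau K_I+(1-2\tau^2)K_{II}=0$, and it satisfies $\tau^2\le1/2$. In view of (\ref{mirror}), we assume $0<\vp<\pi$ until Section~\ref{sec:4.3}.

\section{Calder\'on relation: kinked crack}
\label{sec:3}

The ray containing $\Gamma_\vp$ divides $\R^2\setminus\Gamma_0$ into two wedges, of angles $\omega_1=\pi-\vp$ and $\omega_2=\pi+\vp$. For $\omega\ge\omega_1$ put
\[
D(\omega,t)=\sinh^2\omega t-s^2t^2,\qquad f(\omega,t)=\frac{s^2t^2}{D(\omega,t)},\qquad w(t)=\frac1{1+4t^2}.
\]
Since $\omega_1>s$, the function $f$ is positive. We also set
\[
J(\zeta)=\begin{pmatrix}c&(1+\zeta)s\\(1-\zeta)s&-c\end{pmatrix}=J(0)+\zeta sE,\qquad E=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
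\]
and note that $J(\zeta)^2=(1-\zeta^2s^2)I$.

Let $\mathbf t(r)$ be the traction of $u$ on the ray, and let $\mathbf d(r)$ be the $r$-derivative of the jump of $u$ across it. In both vectors the normal component is listed first. Their Mellin transforms, defined by $\widehat h(\zeta)=\int_0^\infty h(r)r^{-\zeta}dr$, are holomorphic for $|{\rm Re}\,\zeta|<1/2$.

\begin{lemma}\label{symbol}
For $\zeta=it$ with $t\in\R\setminus\{0\}$,
\begin{equation}\label{WH}
\frac{\mu(\lambda+\mu)}{\lambda+2\mu}\,\widehat{\mathbf d}(\zeta)=\cot(\pi\zeta)\,\mathcal G(t)\,\widehat{\mathbf t}(\zeta),\qquad \mathcal G(t)=\exp\big(\mathsf a(t)I-\mathsf b(t)J(it)\big),
\end{equation}
where $\mathsf a$ and $\mathsf b$ are the even Schwartz functions
\[
\mathsf a(t)=\frac12\ln\frac{\sinh^4\pi t}{D(\omega_1,t)D(\omega_2,t)},\qquad \mathsf b(t)=\frac1s\int_{\omega_1}^{\omega_2}f(\omega,t)\,d\omega .
\]
\end{lemma}
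\begin{proof}
Use the complex coordinate $\mathsf z=re^{i\vartheta}$ in which the ray is $\vartheta=0$. In terms of the Kolosov potentials $\Phi,\Psi$,
\[
2\mu(u_1+iu_2)=\frac{2(\lambda+2\mu)}{\lambda+\mu}\Phi-T,\qquad T=\Phi+\mathsf z\,\overline{\partial_{\mathsf z}\Phi}+\overline\Psi,
\]
and $\partial_rT=\sigma_{22}-i\sigma_{12}$ on the ray. After the Mellin transform it suffices to consider solutions homogeneous of degree $\zeta$ in each wedge. We compute for real $\zeta$ and continue the resulting real $2\times2$ matrices analytically.

Let $\Phi=a\mathsf z^\zeta$, and choose $\Psi$ so that $T=0$ on the free face $\vartheta=\omega$, where $\omega=\omega_1$ or $\omega=-\omega_2$. In both cases $e^{2i\omega}=e^{-2i\vp}$. Hence $T=T_0r^\zeta$ on the ray, with
\[
T_0=a(1-e^{2i\zeta\omega})+\zeta\bar a(1-e^{-2i\vp}).
\]
Solving for $a$ gives
\[
a=\frac{T_0}2+\frac i2\,\frac{\sin\zeta\omega\cos\zeta\omega\;T_0-\zeta s\,(e^{-i\vp}\overline{T_0}+i\zeta sT_0)}{\sin^2\zeta\omega-\zeta^2s^2}.
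\]
In the coordinates $({\rm Re}\,T_0,-{\rm Im}\,T_0)$, the map in parentheses is $J(\zeta)$. The traction, and so $T_0$, is the same on both sides of the ray. Subtracting the two values of $a$, we find that the left side of (\ref{WH}) is $\frac12\mathcal M\widehat{\mathbf t}$, where
\[
\mathcal M=\frac{\sin\zeta\omega_1\cos\zeta\omega_1\,I-\zeta sJ(\zeta)}{\sin^2\zeta\omega_1-\zeta^2s^2}
+\frac{\sin\zeta\omega_2\cos\zeta\omega_2\,I+\zeta sJ(\zeta)}{\sin^2\zeta\omega_2-\zeta^2s^2}.
\]

Now let $\zeta=it$ and $\sinh\chi=st$. The eigenvalues of $J(it)$ are $\pm\cosh\chi$. On the corresponding eigenspaces $\mathcal M=-i[\coth(\omega_1t\pm\chi)+\coth(\omega_2t\mp\chi)]$. Thus $\mathcal M=2\cot(\pi\zeta)\mathcal G$, where the eigenvalues $\mathcal G_\pm$ of $\mathcal G$ satisfy
\begin{equation}\label{eig}
\frac1{\mathcal G_\pm}=\frac{\sinh(\omega_1t\pm\chi)\sinh(\omega_2t\mp\chi)}{\sinh^2\pi t}=1-\Big(\frac{\sinh(\vp t\mp\chi)}{\sinh\pi t}\Big)^2 .
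\end{equation}
Since $D=\sinh(\omega t+\chi)\sinh(\omega t-\chi)$, we have $\ln(\mathcal G_+\mathcal G_-)=2\mathsf a$ and
\[
\ln\frac{\mathcal G_-}{\mathcal G_+}=-\int_{\omega_1}^{\omega_2}\partial_\omega\ln\frac{\sinh(\omega t+\chi)}{\sinh(\omega t-\chi)}\,d\omega
=\int_{\omega_1}^{\omega_2}\frac{t\sinh2\chi}{D}\,d\omega=2\mathsf b\cosh\chi .
\]
This proves (\ref{WH}). By (\ref{eig}), $\mathcal G_\pm$ are smooth and positive on $\R$, and $\mathcal G_\pm-1$ decay exponentially with all their derivatives.
\end{proof}

\begin{remark}
Let $\mathcal N_\vp$ be the hyper-singular operator of the ray in the cracked plane, which maps a jump to its traction. Let $\mathcal S$ be the static single-layer operator of the ray in the whole plane. The Mellin symbol of $\partial_r\mathcal S$ is $-\frac{\lambda+3\mu}{4\mu(\lambda+2\mu)}\cot\pi\zeta$. By Lemma~\ref{symbol}, the Calder\'on product $\mathcal N_\vp\mathcal S$ has the symbol
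\[
\Big(-\frac14+\frac{\mu^2}{4(\lambda+2\mu)^2}\Big)\mathcal G^{-1}.
\]
The constant is the spectral accumulation point found for smooth arcs in~\cite{XY21}. The kink contributes only the decaying square in (\ref{eig}).
\end{remark}

We introduce the moments
\begin{equation}\label{moments}
\langle h\rangle=\frac1\pi\int_{\omega_1}^{\omega_2}\!\!\int_0^\infty h\,dt\,d\omega,\qquad
q=\langle f\rangle,\quad b=\langle wf\rangle,\quad q_*=\langle f^2\rangle,\quad b_*=\langle wf^2\rangle,
\end{equation}
and the quantities
\[
A=\frac2\pi\int_0^\infty w\,\mathsf a\,dt,\qquad B=\frac{2b}s,\qquad J_0=J(1/2),\qquad \varrho=\sqrt{1-s^2/4},\qquad\beta=\varrho B .
\]

\begin{theorem}[cf.~\cite{K71}]\label{formula}
For $0<\vp<\pi$ we have $F=e^Ae^{qE}e^{-BJ_0}F_0$. In particular, $F$ is smooth, $\det F>0$, and $F\to I$ as $\vp\to0$.
\end{theorem}
\begin{proof}
For an even Schwartz function $h$ let $h_+(\zeta)=\frac1{2\pi}\int_\R h(t)(\zeta-it)^{-1}dt$ for ${\rm Re}\,\zeta>0$. This function extends continuously to ${\rm Re}\,\zeta\ge0$, it is $O(1/|\zeta|)$ there, and $h(t)=h_+(it)+h_+(-it)$. The matrices
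\[
X_\pm(\zeta)=\exp\big(\mathsf a_+(\pm\zeta)I-\mathsf b_+(\pm\zeta)J(\zeta)\big)
\]
and their inverses are therefore bounded and holomorphic for $\pm{\rm Re}\,\zeta>0$. On the imaginary axis the exponents commute, so $\mathcal G=X_-X_+$. Moreover $X_+(1/2)=e^Ae^{-BJ_0}$, and $X_+(\zeta)\to e^{-qE}$ as $\zeta\to+\infty$.

By the reflection formula for the Gamma function, (\ref{WH}) becomes
\[
\frac{\mu(\lambda+\mu)}{\lambda+2\mu}\Big(\zeta-\frac12\Big)\frac{\Gamma(\frac12-\zeta)}{\Gamma(1-\zeta)}X_-^{-1}\widehat{\mathbf d}
=\Big(\zeta-\frac12\Big)\frac{\Gamma(\zeta)}{\Gamma(\zeta+\frac12)}X_+\widehat{\mathbf t}.
\]
Since $\mathbf d=0$ for $r>1$, its transform is bounded and holomorphic in the left half-plane. Since $\mathbf t=-(2\pi r)^{-1/2}F_0K$ for $r<1$, the function $\widehat{\mathbf t}-(2\pi)^{-1/2}F_0K/(\zeta-\frac12)$ is bounded and holomorphic in the right half-plane. Also $\widehat{\mathbf t}(0)=0$ by (\ref{WH}). The two sides thus define an entire function of growth $O(|\zeta|^{1/2})$, which is constant.

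Its value at $\zeta=1/2$ is $X_+(1/2)F_0K/\sqrt2$. The behaviour of $\mathbf t$ at $r=1$ gives $\sqrt{2\zeta}\,\widehat{\mathbf t}(\zeta)\to K^*$ as $\zeta\to+\infty$, so the constant also equals $e^{-qE}K^*/\sqrt2$.
\end{proof}

The derivatives of $A$ and $B$ contain the boundary term $p=\frac1\pi\int_0^\infty w\,[f(\omega_1,t)+f(\omega_2,t)]\,dt$. It drops out of the combination that matters for the energy.

\begin{lemma}\label{derivatives}
We have
\begin{equation}\label{AB}
\tfrac12s^2B'=sp+c(b+2b_*),\qquad A'-cB'=q+b+q_*+3b_* .
\end{equation}
If $c\ge0$, then $0\le\frac s2B'\le q'$.
\end{lemma}
\begin{proof}
Since $s\partial_sf=2(f+f^2)$, we get $b'=p+\frac{2c}s(b+b_*)$. This gives the first identity. The same formula with $w$ replaced by $1$ gives $q'$. Hence $\frac s2B'=b'-\frac csb\le q'$ when $c\ge0$.

Next, substituting $\sinh^2\omega t=D+s^2t^2$, one finds
\[
-\partial_\omega^2\ln D=\frac2{s^2}(f+2f^2)+4t^2(f+f^2),\qquad -\partial_s\ln D=\frac2sf .
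\]
As $4t^2w=1-w$, it follows that
\[
A'=\frac2{s^2}(b+2b_*)+(q+q_*-b-b_*)+\frac{2c}sp .
\]
Subtracting $cB'$ gives the second identity.
\end{proof}

To compute $\Omega=F'F^{-1}$, put
\[
S=\frac{\sinh2\beta}{2\varrho}\ge B,\qquad Z=\frac{\sinh^2\beta}{\varrho^2}\ge B^2,\qquad \widetilde B=B'+\frac{sc}{4\varrho^2}(S-B),\qquad \nu=2-c-\tau^2,
\]
and
\begin{align*}
V&=\tau-c\widetilde B-\tau(2-c)S+\tfrac32s\tau^2Z,\\
W&=\tfrac12(1-\tau^2)+s\widetilde B-\nu S+(1-\tfrac c2+c\tau^2)Z,\\
R&=\tfrac12+\tau^2-\tfrac s2\widetilde B+(1-\tfrac c2-2\tau^2)S+(1-\tfrac c2-2c\tau^2)Z .
\end{align*}

\begin{lemma}\label{Omega}
Suppose that, at a given $\vp$, the vector $e^{-BJ_0}F_0K\ne0$ is parallel to $(\cos\eta,\sin\eta)^\top$. Then $G'=2Q(\eta)G$, where
\begin{align}
Q(\eta)&=Q(0)-2V\sin^2\eta-W\sin2\eta,\label{Q}\\
Q(0)&=q_*+3b_*+q-3\tau^2b+\tfrac32s\tau^2Z-\Big[\tau(2-c)+\frac{sc^2}{4\varrho^2}\Big](S-B).\label{Q0}
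\end{align}
Furthermore,
\begin{equation}\label{entries}
\Omega_{11}=Q(q),\qquad \Omega_{21}=R-q'-V\sin2q+2W\sin^2q .
\end{equation}
\end{lemma}
\begin{proof}
From (\ref{F0}),
\[
\Omega_0:=F_0'F_0^{-1}=\begin{pmatrix}0&-\frac32\\ \frac12+\tau^2&-2\tau\end{pmatrix}.
\]
Consider the derivation $\delta Y=Y'-[\Omega_0,Y]$. Using $s=\tau(1+c)$ and $s\tau=1-c$, we obtain
\[
L:=\delta J_0=\begin{pmatrix}\tau(2-c)&\frac32(c-2)\\ \frac c2-1+2\tau^2&-\tau(2-c)\end{pmatrix},\qquad
[L,J_0]=\begin{pmatrix}-3s\tau^2&6-3c\\ c-2+4c\tau^2&3s\tau^2\end{pmatrix}.
\]
The matrix $U=J_0/\varrho$ satisfies $U^2=I$, so it anticommutes with $\delta U=\varrho^{-1}(L+\frac{sc}{4\varrho^2}J_0)$. For $M=e^{-BJ_0}=\cosh\beta\,I-\sinh\beta\,U$ we get
\begin{align*}
N:=(MF_0)'(MF_0)^{-1}&=\Omega_0+(\delta M)M^{-1}=\Omega_0-\beta'U-\sinh\beta\,(\delta U)(\cosh\beta\,I+\sinh\beta\,U)\\
&=\Omega_0-\widetilde BJ_0-SL-\tfrac12Z[L,J_0]=-\tau I+\begin{pmatrix}V&-2W-R\\R&-V\end{pmatrix}.
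\end{align*}
Since $e^{qE}$ is a rotation, $G=e^{2A}|MF_0K|^2$. Therefore $G'/2G=A'-\tau+V\cos2\eta-W\sin2\eta$, which is (\ref{Q}). Formula (\ref{Q0}) follows from (\ref{AB}) and $b-\tau(2-c)B=-3\tau^2b$. Finally, $\Omega=A'I+q'E+e^{qE}Ne^{-qE}$, and the columns of $e^{-qE}$ are $(\cos q,\sin q)^\top$ and $(-\sin q,\cos q)^\top$. This gives (\ref{entries}).
\end{proof}

\begin{remark}
As $\vp\to0$, both $A$ and $B$ are asymptotic to $(\frac14-\frac2{\pi^2})\vp^2$, and $q\sim\vp^3/(3\pi^2)$. Theorem~\ref{formula} then gives
\[
F_{21}=\frac\vp2-\Big(\frac1{48}+\frac4{3\pi^2}\Big)\vp^3+\cdots,\qquad F_{22}=1-\Big(\frac38+\frac4{\pi^2}\Big)\vp^2+\cdots,
\]
in agreement with~\cite{AL92}.
\end{remark}

\section{Comparison of the kinking criteria}
\label{sec:4}

At a locally symmetric angle we have $G'=2\Omega_{11}G$, where $\Omega_{11}=(F_{11}'F_{22}-F_{12}'F_{21})/\det F$. We determine the sign of this quantity up to the angle
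\[
\vp_1=\arccos(1/7)\approx81.8^\circ,\qquad\text{at which}\quad z=3/7,\quad\tau^2=3/4 .
\]
Larger angles are excluded by comparing the branch with its mirror image.

\subsection{Moderate angles}
\label{sec:4.1}

Let $g=s^2t^2/\sinh^2\omega t$, so that $f=\sum_{n\ge1}g^n$. With $q_n=\langle g^n\rangle$ and $b_n=\langle wg^n\rangle\le q_n$, we have
\[
q=\sum q_n,\qquad b=\sum b_n,\qquad q_*=\sum(n-1)q_n,\qquad b_*=\sum(n-1)b_n .
\]
Put $P=q_1/(\tau z)$ and $\alpha_0=\frac{11}{16}-0.203z$. The following lemma is proved in the Appendix.

\begin{lemma}\label{bounds}
For $0<\vp\le\vp_1$:
\begin{enumerate}
\item[(a)] $0.2\le P\le0.271$, \ $q\le1.17q_1$, \ $q\le0.21sz$ \ and \ $q'\le0.79z$;
\item[(b)] $\sum_{n\ge2}(4n-4-2\tau^2)q_n\le(1.237-0.894z-0.411z^2)\,\tau^2q_1$;
\item[(c)] $b_1\ge\alpha_0q_1$;
\item[(d)] $\frac12s^2B'\ge\frac{11}{16}q_1+cb+2(b-b_1)$.
\end{enumerate}
\end{lemma}

Since $z\le3/7$ and $cz\le1/8$, part (a) implies, in the same range,
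\begin{equation}\label{small}
\begin{gathered}
q\le0.09,\qquad cq/s\le0.02625,\qquad 2q\le\tau,\qquad B\le0.42z\le0.18,\\
S-B\le0.68B^3\le0.004,\qquad Z\le1.011B^2\le0.033 .
\end{gathered}
\end{equation}
In particular $3zZ\le S$, and so $V\le\tau$. We also have $0<\nu\le1.2$.

\begin{theorem}\label{sign}
For $0<\vp\le\vp_1$ we have $\Omega_{11}\le-0.002\,\tau^3z<0$ and $\Omega_{21}>0$.
\end{theorem}
\begin{proof}
\leavevmode
\begin{itemize}
\item Reduction to a quadratic expression in the moments:
\end{itemize}
Written out, the formula $\Omega_{11}=Q(q)$ is
\begin{align*}
\Omega_{11}={}&q_*+3b_*+\tau^2(q-3b)+\nu B\sin2q+\tau^2Z\big(\tfrac32s\cos2q-c\sin2q\big)\\
&-2\tau\sin^2q+(1-\tau^2)\big(q-\tfrac12\sin2q\big)+(2-c)\big(2\tau S\sin^2q-\tfrac12Z\sin2q\big)\\
&-B'(s\sin2q-2c\sin^2q)\\
&-(S-B)\Big[\tau(2-c)-\nu\sin2q+\frac{sc}{4\varrho^2}\cos(\vp-2q)\Big].
\end{align*}
By (\ref{small}), the last line is nonpositive, and
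\[
s\sin2q-2c\sin^2q\ge2qs\big(1-\tfrac23q^2-cq/s\big)\ge0.968\cdot2qs .
\]
In the second line we use $S=\sqrt Z\cosh\beta$ and complete the square in $\sqrt Z$:
\[
(2-c)\big(2\tau S\sin^2q-\tfrac12Z\sin2q\big)\le(2-c)\tau^2\sin^2q\,\tan q\,\cosh^2\beta\le0.15\,\tau\sin^2q .
\]
Also $\sin^2q\ge0.997q^2$. Since $1-\tau^2=2c\tau/s$, the middle term of that line is at most $0.035\tau q^2$. The second line is thus at most $-1.8\tau q^2$, and
\begin{equation}\label{quadratic}
\Omega_{11}\le q_*+3b_*+\tau^2(q-3b)-1.8\tau q^2+1.52s\tau^2B^2+2q(\nu B-0.968sB').
\end{equation}

\begin{itemize}
\item Elimination of the moments:
\end{itemize}
Since $b_n\le q_n$ and $n-1-\tau^2\ge0$ for $n\ge2$,
\[
q_*+3b_*+\tau^2(q-3b)\le\tau^2(q_1-3b_1)+\sum_{n\ge2}(4n-4-2\tau^2)q_n .
\]
Write $b_1=\alpha q_1$, $b=(\alpha+v)q_1$ and $q=(1+y)q_1$. Then $\alpha_0\le\alpha\le1$ and $0\le v\le y\le0.17$. The function $h=\nu-0.968c=4z-\tau^2+0.032c$ is increasing on our range and takes values in $[0,1]$. Using $B=P\tau^2(\alpha+v)$ and Lemma~\ref{bounds}(b),(d), we deduce from (\ref{quadratic}) that
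\begin{equation}\label{normalized}
\frac{\Omega_{11}}{\tau^2q_1}\le2.237-0.894z-0.411z^2-3\alpha+2P\,H(\alpha,v,y),
\end{equation}
where
\[
H(\alpha,v,y)=-0.9z(1+y)^2+1.52\tau^2(\alpha+v)^2+(1+y)\big[h(\alpha+v)-0.665-1.93v\big].
\]
We have $2P\,\partial_\alpha H\le0.542\cdot1.17\cdot3.28<3$, so $\alpha$ may be replaced by $\alpha_0$ in (\ref{normalized}). Next, $h\alpha_0\le0.665$, because $h\le0.54$ for $z\le1/8$ and $\alpha_0\le0.665$ for $z\ge1/8$. Consequently
\begin{align*}
H(\alpha_0,v,y)-H(\alpha_0,0,0)&\le v\big[-1.8z+2.09\tau^2+1.14v-0.93(1+v)\big]\\
&\le v\big[-1.8z+2.09\tau^2-0.89\big]\le0 .
\end{align*}
Indeed, the last bracket is convex in $z$ and negative at $z=0$ and $z=3/7$.

\begin{itemize}
\item The sign of $\Omega_{11}$:
\end{itemize}
The factor $1.52\alpha_0-1\le0.045-0.308z$ is positive only for $z<0.15$, and this gives $\tau^2\alpha_0(1.52\alpha_0-1)\le0.002$. Hence
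\begin{align*}
H(\alpha_0,0,0)&=z(4\alpha_0-0.9)+\tau^2\alpha_0(1.52\alpha_0-1)+0.032c\alpha_0-0.665\\
&\le-0.641+1.806z-0.812z^2 .
\end{align*}
The right side is negative on $[0,3/7]$, and $2P\ge0.4$. Inserting this in (\ref{normalized}) yields
\[
\frac{\Omega_{11}}{\tau^2q_1}\le-0.08+0.44z-0.73z^2\le-0.01 .
\]
As $q_1\ge0.2\tau z$, the first claim follows.

\begin{itemize}
\item The sign of $\Omega_{21}$:
\end{itemize}
By (\ref{small}) and Lemma~\ref{derivatives},
\[
R\ge\tfrac12+\tau^2(1-2S-2Z)-q'-0.001\ge0.499+0.56\tau^2-q' .
\]
Moreover $V\sin2q\le2q\tau\le0.84z^2\le0.21\tau^2$ and $2W\sin^2q\ge-2\nu Sq^2\ge-0.004$. Since $\tau^2\ge4z-1$, (\ref{entries}) gives
\[
\Omega_{21}\ge0.495+0.35\tau^2-1.58z\ge0.145-0.18z>0 .\qedhere
\]
\end{proof}

At the angle of maximum hoop stress, the derivative of $G$ has the opposite sign.

\begin{lemma}\label{hoop}
If $\tau^2\le1/2$, $K\ne0$ and $(F_0(\vp)K)_2=0$, then $G'(\vp)>0$.
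\end{lemma}
\begin{proof}
Here $z\le1/3$, $c\ge1/3$ and $B\le0.14$. Let $\theta=\varrho^{-1}\tanh\beta\in[B-B^3/3,B]$. The vector $e^{-BJ_0}F_0K$ is parallel to $(1-c\theta,-s\theta/2)^\top$. We must therefore show that $Q(-\eta)>0$, where
\[
\tan\eta=\frac{s\theta}{2(1-c\theta)}\in[b,\,1.06b].
\]
We estimate the terms of (\ref{Q}) and (\ref{Q0}). First,
\[
2V\sin^2\eta\le2.25\tau b^2\le\tfrac32s\tau^2Z,\qquad q-3\tau^2b\ge-\tfrac12b,
\]
and
\[
\Big[\tau(2-c)+\frac{sc^2}{4\varrho^2}\Big](S-B)\le1.6s\cdot0.68B^3\le0.13zb .
\]
Lemma~\ref{bounds}(d) implies $sB'\ge(\frac{11}{16}+c)B$. Since $\nu-c\le5/6$ and $S\le1.014B$, we get $W\ge\frac14-0.163B\ge\frac14-0.07z$. With $\sin2\eta\ge2b(1-b^2)$ and $b\le0.21z$, this gives $W\sin2\eta\ge(\frac12-0.15z)b$. Altogether,
\[
Q(-\eta)\ge3b_*-0.28zb .
\]
By the Cauchy--Schwarz inequality, $b^2\le b_*\langle w\rangle=b_*\vp/2$. Also $b\ge0.6q_1\ge0.12\tau z\ge0.06\vp z$. Hence $b_*\ge0.12zb$, and $Q(-\eta)>0$.
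\end{proof}

\subsection{Large angles}
\label{sec:4.2}

We keep the notation $\theta=\varrho^{-1}\tanh\beta$, so that $0<\theta\le B\le2q/s$. Multiplying out the formula of Theorem~\ref{formula} gives
\begin{equation}\label{Fhat}
F=e^A\cosh\beta\,\cos^3\frac\vp2\;e^{qE}
\begin{pmatrix}1-\theta(1+z)&-3\tau(1-\theta z)\\ \tau(1-\theta z)&1+\theta(1-3z)-2\tau^2(1-\theta)\end{pmatrix}.
\end{equation}
The two bounds in the next lemma are also proved in the Appendix.

\begin{lemma}\label{qlarge}
For $0<\vp<\pi$ we have $q\le\frac{\sqrt3}{8\pi}\vp^2$. If $3/4\le\tau^2\le2$, then $2q/s\le0.256\tau^2$.
\end{lemma}

\begin{theorem}\label{large}
We have $F_{21}>0$ and $(F^\top F)_{12}<0$ on $(0,\pi)$, and $F_{22}<0$ on $[\vp_1,\pi)$.
\end{theorem}
\begin{proof}
We first show that $\theta\le z$. For $\tau^2\le2$ this follows from (\ref{small}) and Lemma~\ref{qlarge}, because $\tau^2\le3z$. Let $\tau^2\ge2$ and $k=\cos(\vp/2)\le1/\sqrt3$. From $f\le s^2/(\omega^2-s^2)$ we obtain $\tanh2B\le s/\omega_1\le\sqrt z$, and so $\tanh B\le\sqrt z/(1+k)$. Since $z\le1-z+z^2=\varrho^2\le1$, it follows that $\theta\le1/(1+k)\le1-k^2=z$.

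By (\ref{Fhat}), $(F^\top F)_{12}$ is a positive multiple of $-\tau(1-\theta z)[1-2\theta+\tau^2(1-\theta)]$. The bracket is at least $1-z$, so this entry is negative. The entry $F_{21}$ is a positive multiple of $\tau(1-\theta z)\cos q-(1-\theta-\theta z)\sin q$, which is positive because $q<\vp/2$.

Finally, $F_{22}$ is a positive multiple of
\[
\mathcal F(\theta)=3\tau(1-\theta z)\tan q+1-2\tau^2+\theta(2\tau^2+1-3z).
\]
If $3/4\le\tau^2\le2$, then $q\le0.256$, so $\tan q\le1.03q$ and $3\tau\tan q\le3.09z\cdot2q/s$. Therefore
\[
\mathcal F\le1-2\tau^2+0.256\tau^2(2\tau^2+1.06).
\]
The right side is convex in $\tau^2$ and negative at $\tau^2=3/4$ and $\tau^2=2$.

If $\tau^2\ge2$, we use $q\le0.681$, which gives $\tan q\le1.2q$. From $s\le4\vp(\pi-\vp)/\pi^2$ we get $s\vp^2\le27\pi^2/64$, and hence $\frac32s\tan q\le0.52$. Since $z\ge2/3$,
\[
\mathcal F(0)\le0.52(1+\tau^2)+1-2\tau^2<0,\qquad \mathcal F(z)\le0.52(1+z)+1-z-3z^2<0 .
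\]
As $\mathcal F$ is affine, $\mathcal F(\theta)<0$.
\end{proof}

\subsection{General mixed-mode loads}
\label{sec:4.3}

\begin{theorem}\label{main}
Let $K\in\R^2$ with $K_{II}\ne0$.
\begin{enumerate}
\item[(i)] If $\vp\in(-\pi,\pi)$ satisfies $K_{II}^*(\vp)=0$ or $(F_0(\vp)K)_2=0$, then $G(\vp)<\sup_{(-\pi,\pi)}G$.
\item[(ii)] If $K_I\ge0$, there is exactly one $\vp_L\in(-\pi,\pi)$ with $K_{II}^*=0<K_I^*$. Both $\vp_L$ and $\vp_H$ have the sign of $-K_{II}$, and
\[
0<|\vp_H|<|\vp_L|<\arccos(1/7).
\]
Moreover, $|\vp_L|$ is a smooth and strictly decreasing function of $K_I/|K_{II}|$.
\item[(iii)] If $K_I\ge0$, then $\vp_HG'(\vp_H)>0>\vp_LG'(\vp_L)$. In particular, $G$ has a local maximum strictly between $\vp_H$ and $\vp_L$.
\end{enumerate}
No angle is selected by two of the three criteria.
\end{theorem}
\begin{proof}
(i) Neither equation holds at $\vp=0$, so by (\ref{mirror}) we may assume $\vp>0$. By (\ref{mirror}) and Theorem~\ref{large},
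\begin{equation}\label{reflect}
G(-\vp)-G(\vp)=-4K_IK_{II}(F^\top F)_{12}>0\qquad\text{if }K_IK_{II}>0 .
\end{equation}
Suppose $K_{II}^*=0$, so that $K$ is a multiple of $(F_{22},-F_{21})^\top$. If $\vp\le\vp_1$, then $G'=2\Omega_{11}G<0$ by Theorem~\ref{sign}. If $\vp\ge\vp_1$, then $K_IK_{II}>0$ by Theorem~\ref{large}, and (\ref{reflect}) applies.

Suppose instead that $(F_0K)_2=0$, so that $K$ is a multiple of $(1-2\tau^2,-\tau)^\top$. Then Lemma~\ref{hoop} applies if $\tau^2\le1/2$, and (\ref{reflect}) applies otherwise.

(ii) Since $\det F>0$, an angle $\vp>0$ satisfies $K_{II}^*=0<K_I^*$ exactly when $K$ is a positive multiple of $(F_{22},-F_{21})^\top$. This means that
\[
K_{II}<0\qquad\text{and}\qquad F_{22}/F_{21}=K_I/|K_{II}| .
\]
Negative angles correspond in the same way to $K_{II}>0$, so assume $K_{II}<0$. The quotient $F_{22}/F_{21}$ tends to $+\infty$ as $\vp\to0$, and it is negative on $[\vp_1,\pi)$. On $(0,\vp_1]$ its derivative is $-\Omega_{21}\det F/F_{21}^2<0$. This proves existence, uniqueness, smoothness, monotonicity, and $\vp_L<\vp_1$.

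At any positive locally symmetric angle, $F_0K$ is a positive multiple of $(I+\theta J_0)(\cos q,\sin q)^\top$. The second component of this vector is
\begin{equation}\label{shear}
\tfrac12\theta s\cos q+(1-\theta c)\sin q>0 .
\end{equation}
For $K_I\ge0$, the function $\tau K_I+(1-2\tau^2)K_{II}$ increases with $\tau>0$ and vanishes at $\vp_H$. Hence $\vp_H<\vp_L$.

(iii) This follows from (ii), Lemma~\ref{hoop} and Theorem~\ref{sign}.

The last assertion follows from (i) and (\ref{shear}).
\end{proof}

\section{Conclusion}
\label{sec:5}

The Wiener--Hopf factorization for a kinked crack expresses $F$ and its logarithmic derivative through a few positive moments. This has allowed us to show that the three classical kinking criteria disagree under every mixed-mode load, and that local symmetry defines a unique angle for every open crack under such a load. The inequality $F_{11}'F_{22}\ne F_{12}'F_{21}$ is proved for $0<|\vp|\le\arccos(1/7)$, a range which contains all these angles. We have not proved it for larger angles, where (\ref{reflect}) takes its place. Nor have we proved that the local maximum in Theorem~\ref{main}(iii) is the unique global one.

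\section*{Appendix. Estimates of the moments}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Put $m=\vp/\pi$, $\ell=m^2$ and
\[
\kappa=\frac{\cos(\vp/2)}{1-\ell}=\prod_{j\ge1}\Big(1-\frac\ell{(2j+1)^2}\Big).
\]
The product shows that $\kappa^2$ is decreasing and convex in $\ell$. It equals $0.81$ at $\ell=4/9$, so
\begin{equation}\label{kappa}
\kappa^2\le1-0.427\ell\qquad(\ell\le4/9).
\end{equation}
The substitution $u=\omega t$ gives
\begin{equation}\label{qn}
q_n=\frac{\gamma_n\Delta_n}{2\pi n},\qquad \gamma_n=\int_0^\infty\Big(\frac u{\sinh u}\Big)^{2n}du,\qquad \Delta_n=x_1^{2n}-x_2^{2n},
\end{equation}
where $x_{1,2}=s/\omega_{1,2}=\frac2\pi\sqrt z\,\kappa(1\pm m)$. Since $\gamma_1=\pi^2/6$ and $\gamma_2=\pi^2/3-\pi^4/45$,
\begin{equation}\label{q12}
q_1=\frac4{3\pi^2}\vp z\kappa^2,\qquad \frac{q_2}{q_1}=\Big(\frac8{\pi^2}-\frac8{15}\Big)z\kappa^2(1+\ell)\le0.2773\,z\kappa^2(1+\ell).
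\end{equation}
Comparison of Taylor coefficients shows that $\sinh u\ge u\cosh(u/\sqrt3)$. Therefore
\[
\gamma_n\le\bar\gamma_n:=\sqrt3\,\frac{(2n-2)!!}{(2n-1)!!},
\]
and the sequence $(n-1)\bar\gamma_n/n$ decreases for $n\ge3$.

\begin{proof}[Proof of Lemma~\ref{qlarge}]
We have $x_1\le\cos(\omega_1/2)=\sqrt z$. The Taylor series of $\arcsin^2$ gives
\[
q\le\sum\frac{\bar\gamma_nx_1^{2n}}{2\pi n}=\frac{\sqrt3}{2\pi}\arcsin^2x_1\le\frac{\sqrt3}{8\pi}\vp^2 .
\]
Let $3/4\le\tau^2\le2$, so that $\ell\le0.37$. From $g\le x_1^2\le z$, (\ref{kappa}) and (\ref{q12}),
\[
q\le q_1+\frac{q_2}{1-z}\le(1+0.32\tau^2)q_1 .
\]
Also $\kappa^2\le1-\vp^2/24\le2\sqrt z/\vp$. Thus
\[
\frac{2q}s\le\frac8{3\pi^2}\,\tau^2\,\frac{1+0.32\tau^2}{\sqrt{1+\tau^2}} .
\]
The last fraction is convex in $\sqrt{1+\tau^2}$ and at most $0.947$ at both ends of the range.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bounds}]
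The ratio $\ell/z$ is increasing, so $\ell\le0.482z\le0.2066$ for $\vp\le\vp_1$. By (\ref{kappa}) and (\ref{q12}),
\begin{equation}\label{ratio}
q_2/q_1\le0.2773z(1+0.277z-0.099z^2)\le0.1308 .
\end{equation}
The sequence $\Delta_n$ is log-concave. Hence $\Delta_n\le\Delta_2X^{n-2}$ for $n\ge2$, where by (\ref{kappa})
\[
X=\frac{\Delta_3}{\Delta_2}=\frac2{\pi^2}z\kappa^2\,\frac{3+10\ell+3\ell^2}{1+\ell}\le0.8z .
\]
It follows that
\begin{equation}\label{tail}
q_n\le\frac{2\bar\gamma_n}{n\gamma_2}q_2X^{n-2}\quad(n\ge3),\qquad \frac X{1-X}\le\frac{0.8\tau^2}{1+0.2\tau^2}\le0.522 .
\end{equation}

(a) The function $P=4\vp\kappa^2/(3\pi^2\tau)$ decreases from $0.2701\ldots$ to $0.2020\ldots$ on $(0,\vp_1]$. By (\ref{ratio}) and (\ref{tail}),
\[
\frac{q-q_1}{q_1}\le0.1308(1+0.548\cdot0.522)\le0.17,\qquad \frac{q_*}{q_1}\le0.1308(1+1.095\cdot0.522)\le0.21 .
\]
The product formula for the sine gives
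\begin{equation}\label{sine}
s/\vp\ge(1-\ell)(1-0.645\ell).
\end{equation}
With (\ref{kappa}) this yields $q_1\le0.1792sz$, and so $q\le0.21sz$.

In (\ref{qn}), $q_n$ is the product of $(z\kappa^2)^n$ and a polynomial in $m$ of degree $2n-1$ with nonnegative coefficients. Since $\kappa$ decreases and $s\le\vp$, we get $sq_n'/q_n\le n(1+c)+2n-1\le4n-1$. Hence $sq'\le3q+4q_*\le0.79sz$.

(b) For $n\ge3$ and $\tau^2\le3/4$ we have
\[
(4n-4-2\tau^2)\bar\gamma_n/n\le2.464-0.5\tau^2 .
\]
For $n=3,4,5,6$ this is checked at $\tau^2=0$ and $\tau^2=3/4$. For $n\ge7$ the left side is at most $24\bar\gamma_7/7<2.03$. By (\ref{tail}),
\[
\frac1{q_2}\sum_{n\ge2}(4n-4-2\tau^2)q_n\le4-2\tau^2+\frac{\tau^2(3.504-0.71\tau^2)}{1+0.2\tau^2}\le4.46 .
\]
The last inequality is equivalent to $1.11\tau^4-1.412\tau^2+0.46\ge0$, which always holds. Now use (\ref{ratio}), $z=(1-z)\tau^2$ and $z^3\le\frac37z^2$.

(c) Let $\xi=\omega/2\pi$, and let $\psi_1(\xi)=\sum_{j\ge0}(\xi+j)^{-2}$ be the trigamma function. Binet's formula and an integration by parts give
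\[
\int_0^\infty wg\,dt=\frac{s^2}{4\omega}\Big(\xi\psi_1(\xi)-1-\frac1{2\xi}\Big).
\]
The function $k(\xi)=(\xi+\frac12)/(\xi^2+\xi+\frac13)$ satisfies
\[
k(x-1)-k(x)=\frac{x^2-1/3}{x^4-x^2/3+1/9}<\frac1{x^2}.
\]
Summation gives $\psi_1(\xi)\ge\xi^{-2}+k(\xi)$. Therefore
\begin{equation}\label{trigamma}
\int_0^\infty wg\,dt\ge\frac{\pi^2s^2}{6\omega^3}\Big(1-\frac1{1+3\xi+3\xi^2}\Big)\ge\frac{\pi^2s^2}{6\omega^3}\Big(\frac{15}{16}-\frac\pi{4\omega}\Big).
\end{equation}
The second inequality is $2-9\xi+9\xi^2+3\xi^3\ge0$, which follows from $\xi^3\ge0.8\xi^2-0.16\xi$. Since $\int_0^\infty g\,dt=\pi^2s^2/(6\omega^3)$, integration in $\omega$ gives
\[
\frac{b_1}{q_1}\ge\frac{15}{16}-\frac{1+\ell/3}{4(1-\ell)}=\frac{11}{16}-\frac\ell{3(1-\ell)}\ge\alpha_0 .
\]

(d) Write $p=\sum p_n$, where $p_n$ is obtained by replacing $f$ with $g^n$. We apply (\ref{trigamma}) at $\omega_1$ and $\omega_2$, and then use (\ref{sine}):
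\begin{align*}
\frac{sp_1}{q_1}&\ge\frac s\vp\Big[\frac{15}{16}\,\frac{1+3\ell}{1-\ell}-\frac{1+6\ell+\ell^2}{4(1-\ell)^2}\Big]
\ge(1-0.645\ell)\Big(\frac{11}{16}+\frac{17}{16}\ell-\frac{2\ell^2}{1-\ell}\Big)\\
&\ge(1-0.645\ell)\Big(\frac{11}{16}+0.54\ell\Big)\ge\frac{11}{16}.
\end{align*}
The function $\omega^2g$ decreases in $\omega$, so $\int_{\omega_1}^{\omega_2}g^nd\omega\le\omega_1g(\omega_1,t)^n/(2n-1)$. Hence $sp_n\ge3x_1b_n$ for $n\ge2$. The product $\tau\omega_1$ increases with $\vp$ and is less than $3/2$ at $\vp_1$. Thus $3x_1=6z/(\tau\omega_1)\ge4z=2-2c$. Since $b_*\ge b-b_1$, the first identity in (\ref{AB}) gives
\[
\tfrac12s^2B'\ge\tfrac{11}{16}q_1+cb+(3x_1+2c)(b-b_1)\ge\tfrac{11}{16}q_1+cb+2(b-b_1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL92} M. Amestoy and J.-B. Leblond, Crack paths in plane situations II. Detailed form of the expansion of the stress intensity factors, Int. J. Solids Struct. 29 (1992), 465--501.
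\bibitem{BC75} B.A. Bilby and G.E. Cardew, The crack with a kinked tip, Int. J. Fract. 11 (1975), 708--712.
\bibitem{CFM09} A. Chambolle, G.A. Francfort and J.-J. Marigo, When and how do cracks propagate?, J. Mech. Phys. Solids 57 (2009), 1614--1622.
\bibitem{CFM10} A. Chambolle, G.A. Francfort and J.-J. Marigo, Revisiting energy release rates in brittle fracture, J. Nonlinear Sci. 20 (2010), 395--424.
\bibitem{CR80} B. Cotterell and J.R. Rice, Slightly curved or kinked cracks, Int. J. Fract. 16 (1980), 155--169.
\bibitem{ES63} F. Erdogan and G.C. Sih, On the crack extension in plates under plane loading and transverse shear, J. Basic Eng. 85 (1963), 519--525.
\bibitem{GS74} R.V. Goldstein and R.L. Salganik, Brittle fracture of solids with arbitrary cracks, Int. J. Fract. 10 (1974), 507--523.
\bibitem{G92} P. Grisvard, Singularities in Boundary Value Problems, Masson, Paris, 1992.
\bibitem{HPU74} M.A. Hussain, S.L. Pu and J. Underwood, Strain energy release rate for a crack under combined mode I and mode II, ASTM STP 560 (1974), 2--28.
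\bibitem{IT82} M. Ichikawa and S. Tanaka, A critical analysis of the relationship between the energy release rate and the stress intensity factors for non-coplanar crack extension under combined mode loading, Int. J. Fract. 18 (1982), 19--28.
\bibitem{K71} A.A. Khrapkov, The first basic problem for a notch at the apex of an infinite wedge, Int. J. Fract. Mech. 7 (1971), 373--382.
\bibitem{KMR} V.A. Kozlov, V.G. Maz'ya and J. Rossmann, Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations, Amer. Math. Soc., Providence, 2001.
\bibitem{LLN26} C. Labourie, A. Lemenant and M. Nahon, Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula, arXiv:2611.09562.
\bibitem{L89} J.-B. Leblond, Crack paths in plane situations I. General form of the expansion of the stress intensity factors, Int. J. Solids Struct. 25 (1989), 1311--1325.
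\bibitem{LB15} S.K. Lintner and O.P. Bruno, A generalized Calder\'on formula for open-arc diffraction problems: theoretical considerations, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 331--364.
\bibitem{XY21} L. Xu and T. Yin, On the generalized Calder\'on formulas for closed- and open-surface elastic scattering problems, arXiv:2108.11121.
\end{thebibliography}
\end{document}
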